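\documentclass[aps,twocolumn,prl,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sech}{{\rm sech\,}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp threshold for nonlinear supratransmission in multicomponent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-sided dynamical criterion is proved for supratransmission in
boundary-driven Schr\"odinger systems with any number of components and
quadratic or Kerr nonlinearity. An evanescent state with positive energy
Hessian traps the field. If no evanescent state has a nonnegative Hessian,
then from every initial state an arbitrarily weak signal added to the drive
makes the injected power unbounded. The remaining drives have measure zero.
For the degenerate three-wave model driven in phase, the threshold is a
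single curve that bounds the domain of convergence of a power series. No other
relative phase has a lower threshold. In antiphase there is a threshold that
the real Jacobian test does not detect.
\end{abstract}

\maketitle

\paragraph*{Introduction.}

A medium driven at its edge inside a forbidden band normally responds with an
evanescent wave. Past a critical amplitude it begins to accept energy and emits
gap solitons. This nonlinear supratransmission (NST) was found by Geniet and
Leon in the sine-Gordon chain \cite{GL}, and later in Bragg gratings
\cite{bragg} and waveguide arrays \cite{khom}. Its onset has been traced to an
instability of the evanescent wave \cite{leon} and, in arrays, to a saddle-node
bifurcation \cite{susanto}.

For coupled waves without an explicit soliton, the reference result is due to
Anghel-Vasilescu, Dorignac, Geniet, Leon and Taki \cite{source,pra}. They
expand the real decaying profiles in a truncated asymptotic series, and place
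the threshold where the Jacobian of the boundary amplitudes with respect to the
series parameters vanishes. The resulting curve carries a zero mode of the
linearized problem and agrees with simulations. This does not prove that the
medium stays opaque below the curve, or that it cannot settle into some other
bounded motion above it. Recent studies still locate thresholds by
continuation, approximation and simulation \cite{pearl,ahmad}, and
Ref.~\cite{ahmad} suggests that an instability can precede the fold. Exact
results for periodic boundary data are available for the integrable scalar
equation \cite{LF}. We know of no theorem that ties the Jacobian test to the
long-distance dynamics of a nonintegrable multicomponent system.

This Letter proves such a theorem. Apart from a null set of drives, the medium
withstands weak signals exactly when it has an evanescent state with positive
energy Hessian (Theorem~\ref{th:dyn}). For second harmonic generation we then
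determine the in-phase threshold completely, by a convergent expansion
(Theorem~\ref{th:curve}).

The main step uses weak signals to extract energy from the medium. If the power
stayed bounded, the extraction would have to stall, and we show that it can
stall only at a state with nonnegative Hessian. The idea is related to
dissipation-induced instability \cite{BKMR}, to control with vanishing energy
\cite{PZ}, and to norm growth obtained by control \cite{ners}. The passage to
generic unbounded orbits is the Baire argument used by Hani \cite{hani}.

\paragraph*{Driven birefringent medium.}

The degenerate three-wave (D3W) model \cite{buryak,source} reads
\begin{align}\label{D3W}
&i\psi_z+\tfrac{\alpha}{2}\psi_{xx}-\delta\psi+\phi^2=0,\nonumber\\
&i\phi_z+\phi_{xx}+\psi\bar\phi=0,
\end{align}
on $x>0$, with $\alpha>0$ and $\delta=2(\alpha-1)$. Put $\psi=ue^{2iz}$,
$\phi=\sqrt\alpha\,ve^{iz}$ and $U=(u,v)$. Complex vectors are given the real
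scalar product $a\cdot b={\rm Re}\sum\bar a_mb_m$. Then (\ref{D3W}) becomes
\begin{equation}\label{sys}
iSU_z=-DU_{xx}+KU-F(U),\quad U(0,z)=g(z),
\end{equation}
with $S={\rm diag}(\frac1{2\alpha},1)$, $D={\rm diag}(\frac14,1)$, $K=1$ and
\[
F=\nabla W=(v^2/2,\;u\bar v),\qquad W=\tfrac12{\rm Re}(\bar uv^2).
\]
Harmonic driving corresponds to a constant $g=(A,B)\in\C^2$.

Let $\nu={\rm diag}(2,1)$ and $q(U,w)=\int(DU_x\cdot w_x+KU\cdot w)$. The power
and the energy are
\[
N=\tfrac12\int\nu SU\cdot U,\qquad E=\tfrac12q(U,U)-\int W(U).
\]
In terms of the Neumann trace $p=DU_x(0,z)$ they obey
\begin{equation}\label{bal}
\dot N=i\nu g\cdot p,\qquad \dot E=-p\cdot\dot g,
\end{equation}
where the dot means $d/dz$ (see Lemma~\ref{lem:wp}). Thus $N(z)-N(0)$ is the
power that has crossed the boundary, and $E(z)-E(0)$ is the work done by
modulating the drive. Below, $\|\cdot\|$ is the norm of $H^1(0,\infty)$,
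$\|\cdot\|_2$ is the $L^2$ norm, and $H^1_0$ consists of the fields that vanish
at $x=0$.

A \emph{state} for the constant drive $g$ is a $z$-independent solution
$V\in H^1$ of (\ref{sys}). The Hessian of $E$ is the form
\[
Q_V(w)=q(w,w)-\int F'(V)w\cdot w,\qquad w\in H^1_0,
\]
with operator $L_V=-D\partial_x^2+K-F'(V)$. For D3W and $w=(h,k)$,
\begin{align}\label{Q}
Q_V(w)=\int&\tfrac14|h'|^2+|h|^2+|k'|^2+|k|^2\nonumber\\
&-{\rm Re}(\bar uk^2)-2\,{\rm Re}(\bar hvk).
\end{align}
We call a state \emph{stable} if $Q_V(w)>0$ for all $w\ne0$, and
\emph{semistable} if $Q_V\ge0$. Since $F'(V)\to0$ at infinity, $Q_V$ is a
compact perturbation of $q$. It therefore has a finite number of negative
directions, and it is coercive when $V$ is stable. By the implicit function
theorem, a stable state continues smoothly to stable states for all nearby
drives.

Fix any integer $\ell\ge2$, and let $X$ be the closure of
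$C_c^\infty(0,\infty)$ in $H^\ell(0,\infty)$. A \emph{signal} $a\in X$ changes
the drive to $g+a(z)$. It is square integrable and decays, so it is not a
sustained sideband. Given an initial field $U_0\in H^1$ with $U_0(0)=g$, the
signal has \emph{size} $\varepsilon$ if
\begin{equation}\label{size}
\|a\|_X<\varepsilon,\qquad \sup_{z\ge0}E(U(z))-E(U_0)<\varepsilon .
\end{equation}
The drive $g$ is \emph{transmitting} if, for every $U_0$ and every
$\varepsilon>0$, some signal of size $\varepsilon$ gives $\sup_zN=\infty$.
Otherwise it is \emph{blocking}.

\begin{theorem}\label{th:dyn}
The following hold for D3W and for every $M$-component system of the class
defined below.

(a) If $g$ has a stable state $V$, then $g$ is blocking. For small
$\varepsilon$, if $\|U_0-V\|<\varepsilon$ and the signal has size
$\varepsilon$, then $\|U(z)-V\|\le C\sqrt\varepsilon$ for all $z\ge0$. If $V$
is joined to $0$ by a smooth path of stable states, a smooth ramp along that
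path at small rate $\rho$, starting from $U_0=0$, keeps $U$ within $C\rho$ of
the current state for all $z\ge0$.

(b) If $g$ has no semistable state, then $g$ is transmitting. Moreover, for
each $U_0$ the signals that give $\sup_zN=\infty$ form a dense $G_\delta$
subset of $X$.

(c) The drives covered by neither case have Lebesgue measure zero. Each has a
state at which the map from decaying complex profiles to their boundary values
has zero Jacobian.
\end{theorem}

The proof comes after the analysis of the D3W states, which does not use it.

\paragraph*{Convergent series solution.}

We expand directly in the driving amplitudes. Let
${\cal G}=(-D\partial_x^2+K)^{-1}$ with the Dirichlet condition, and define
\begin{align}\label{series}
&V_1=(Ae^{-2x},Be^{-x}),\nonumber\\
&V_n=\tfrac12\,{\cal G}\sum_{l=1}^{n-1}F'(V_l)V_{n-l}.
\end{align}
For example,
$V_2=\big(\frac12B^2xe^{-2x},\,\frac18A\bar B(e^{-x}-e^{-3x})\big)$.
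Write $V^{(n)}=V_1+\dots+V_n$. Inequalities and moduli of fields are understood
componentwise in this section and the next.

The kernel of ${\cal G}$ is positive. Hence for $A,B\ge0$ each $V_n$ is a
polynomial in $A,B$ with nonnegative coefficients, and
\begin{align}\label{sub}
&V^{(n)}\le V_1+{\cal G}F(V^{(n-1)}),\nonumber\\
&(-D\partial_x^2+K)V^{(n)}\le F(V^{(n)}).
\end{align}
For complex amplitudes, $|V_n(A,B)|\le V_n(|A|,|B|)$. Suppose the partial sums
at $(|A|,|B|)$ lie below a function in $L^2\cap L^\infty$. Then dominated
convergence in (\ref{series}) shows that the series at $(A,B)$ converges in
$H^2$ to a state.

We call a state \emph{positive} if both components are positive for $x>0$. The
first lemma adapts the classical method of minimal solutions \cite{minimal}.

\begin{lemma}\label{lem:comp}
Let $\tilde V$ be a positive state with amplitudes $A\ge0$, $B>0$. The series
converges for all complex $A',B'$ with $|A'|\le A$ and $|B'|\le B$. Its sum is
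stable whenever one of these two inequalities is strict.
\end{lemma}

\begin{proof}
By (\ref{sub}) and induction, the partial sums at $(|A'|,|B'|)$ lie below
$\tilde V$. This gives convergence. Let $V^+=(u^+,v^+)$ be their limit and $V'$
the sum at $(A',B')$, so that $|V'|\le V^+$.

The difference $y=\tilde V-V^+\ge0$ satisfies
\[
-\tfrac14y_1''+y_1\ge\tfrac12\tilde vy_2,\qquad -y_2''+y_2\ge\tilde vy_1 .
\]
One component is positive at $x=0$, so both are positive for $x>0$. Since $F$
is quadratic, $L_{V^+}y=F(y)$. For real $h,k\in C_c^\infty(0,\infty)$ use
$\int h'^2\ge-\int h^2y_1''/y_1$, its analogue for $k$ and $y_2$, and
$2hk\le h^2y_2/y_1+k^2y_1/y_2$. The result is
\[
Q_{V^+}(h,k)\ge\int\frac{y_2^2}{2y_1}h^2+y_1k^2 ,
\]
which extends to $H^1_0$ by Fatou's lemma. Finally, (\ref{Q}) gives
$Q_{V'}(w)\ge Q_{V^+}(|w|)$ for complex $w$.
\end{proof}

To exclude other stable profiles, complex ones included, we use the fact that
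$Q_V$ is affine in $V$. Ahmadi and Zhang exploited the same fact for cubic
polynomials in finite dimension \cite{AZ}.

\begin{lemma}\label{lem:quad}
(i) Each $(A,B)\in\C^2$ has at most one semistable state.
(ii) The drives that have one form a closed set.
(iii) If $A,B\ge0$ and $Q_{V^{(n)}}\ge0$ for every $n$, the series converges.
\end{lemma}

\begin{proof}
Let $V$ and $V+d$ be semistable states for the same drive. The cubic polynomial
$f(s)=E(V+sd)$ has $f'(0)=f'(1)=0$. Its second derivative is affine and
nonnegative at $0$ and $1$, so it vanishes identically. Thus $Q_V(d)=0$, and
$Q_V\ge0$ forces $L_Vd=0$. Subtracting the two stationary equations gives
$L_Vd=F(d)$. Hence $F(d)=0$, so $d_2=0$. The first component of $L_Vd=0$ then
gives $d_1=0$. This proves (i).

The form $t(a,b,c)=\int F'(a)b\cdot c$ is symmetric and trilinear. Let
$G=\chi V_1$, where the cutoff $0\le\chi\le1$ equals $1$ near $x=0$. Choose its
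support so short that $|t(G,w,w)|\le\frac12q(w,w)$ for all $w$. This is possible,
uniformly for bounded drives, because $\sup|w|\le C\|w\|$.

Suppose that $Q_V\ge0$, that $w=V-G\in H^1_0$, and that
\begin{equation}\label{test}
2q(V,w)\le t(V,V,w).
\end{equation}
Then
\begin{align*}
q(w,w)&\ge t(V,w,w)=t(V,V,w)-t(V,G,w)\\
&\ge2q(V,w)-t(G,G,w)-t(G,w,w).
\end{align*}
Therefore $\frac12q(w,w)\le t(G,G,w)-2q(G,w)$, which bounds $\|V\|$.

A state satisfies (\ref{test}) with equality. So semistable states for
convergent drives have a weak limit point, which is again a semistable state.
This proves (ii). The sums $V^{(n)}$ satisfy (\ref{test}) by (\ref{sub}),
because $V^{(n)}-G\ge0$. They increase and are bounded in $H^1$, so their limit
lies in $L^2\cap L^\infty$. This proves (iii).
\end{proof}

\paragraph*{NST threshold curve.}

Let $j\approx3.8317$ be the first positive zero of the Bessel function $J_1$.

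\begin{theorem}\label{th:curve}
There is a continuous function $B_*(A)$ of $A\ge0$, independent of $\alpha$,
with the following properties. It vanishes for $A\ge j^2$. On $[0,j^2)$ it is
positive and strictly decreasing, and $\log B_*$ is concave in $\log A$.

(a) Let $A\ge0$ and $B>0$. For $B<B_*(A)$ there is a stable state, and for
$B>B_*(A)$ there is no semistable state. For $B=B_*(A)$ there is a semistable
state with a real zero mode.

(b) For these amplitudes the series (\ref{series}) converges in $H^2$ exactly
when $B\le B_*(A)$. For $A<j^2$, the numbers
$B_n(A)=\sup\{B\ge0:Q_{V^{(n)}}\ge0\}$ decrease to $B_*(A)$.

(c) For complex amplitudes with $|B|<B_*(|A|)$ there is a stable state, joined
to $0$ by a smooth path of stable states.

(d) Every drive $(A,0)$ with $|A|>j^2$ has a neighborhood in $\C^2$ on which
no semistable state exists.
\end{theorem}

By Theorem~\ref{th:dyn}, in-phase drives are blocking below the curve and
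transmitting above it. Part (c) says that a change of relative phase cannot
lower the threshold.

\begin{proof}
The function $k_0=J_1(je^{-x})$ is positive for $x>0$, vanishes at $x=0$, and
solves $-k''+k=j^2e^{-2x}k$. It is thus the ground state, and
\begin{equation}\label{bessel}
\int|k'|^2+|k|^2\ge j^2\int e^{-2x}|k|^2\qquad(k\in H^1_0),
\end{equation}
with equality for $k_0$.

For $B=0$, the symmetry $v\to-v$ and Lemma~\ref{lem:quad}(i) leave
$(Ae^{-2x},0)$ as the only candidate for a semistable state. By (\ref{Q}) and
(\ref{bessel}) it is stable if $|A|<j^2$. If $|A|>j^2$, it has the negative
direction $(0,e^{i\arg A/2}k_0)$. Lemma~\ref{lem:quad}(ii) now gives (d).

Next let $A\ge0$, $B>0$, and let $V$ be semistable. We claim that $V$ is
positive. It is real, since $\bar V$ is also semistable. The equation
$-u''+4u=2v^2$ gives $u>Ae^{-2x}$ for $x>0$. If $v(x_0)=0$, let $k$ equal $v$
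for $x>x_0$ and $0$ elsewhere. The equation $-v''+v=uv$ gives $Q_V(0,k)=0$, so
$(0,k)\in\ker L_V$ and $k$ is $C^1$. Then $v'(x_0)=0$ and $v\equiv0$,
contradicting $B>0$. This proves the claim. Also $A<j^2$, since otherwise
$Q_V(0,k_0)<0$.

Define $B_*(A)$ as the supremum of the $B>0$ that admit a positive state, or
as $0$ if there is none. By Lemma~\ref{lem:comp}, the state given by the series
is stable for $0<B<B_*(A)$. By the claim, no semistable state exists for
$B>B_*(A)$. Thus $B_*=0$ for $A\ge j^2$. For $A<j^2$, continuation from $B=0$
gives $B_*>0$.

For nonnegative $V$, we have $Q_V\ge0$ exactly when this holds on nonnegative
test functions. On those, $Q_V$ decreases as $V$ increases. Hence
$B_*\le B_{n+1}\le B_n$, and $B_1$ is finite because of the term
$-2B\int e^{-x}hk$. Lemma~\ref{lem:quad}(iii) shows that $\lim B_n$ cannot
exceed $B_*$.

At $B=B_*(A)>0$ a semistable state exists by closedness. It is positive, so the
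series converges there. Conversely, a convergent series with $B>0$ sums to a
positive state. This proves (b). The state at $B_*(A)$ cannot be stable, since
it would then continue to larger $B$. Its zero modes are real, because for real
$w_r$ and $w_i=(h_i,k_i)$,
\[
Q_V(w_r+iw_i)=Q_V(w_r)+Q_V(w_i)+2\int uk_i^2 .
\]
This proves (a). Part (c) follows from Lemma~\ref{lem:comp} along the segment
$s(A,B)$, $0\le s\le1$. The path of states is smooth by continuation and
uniqueness.

If $0\le A'<A<j^2$, Lemma~\ref{lem:comp} gives a stable state at
$(A',B_*(A))$. Hence $B_*(A')>B_*(A)$. Closedness of the semistable set and
openness of the stable set give upper and lower semicontinuity of $B_*$.
Finally, take two points of the curve, with positive states $\tilde V_0$ and
$\tilde V_1$. By H\"older's inequality, the partial sums at the weighted
geometric mean of the two points lie below
$\tilde V_0^{1-\theta}\tilde V_1^\theta\in L^2\cap L^\infty$. The series
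therefore converges there, which is the asserted concavity.
\end{proof}

The real zero mode in (a) shows that the Jacobian of Ref.~\cite{source}
vanishes on the curve $B=B_*(A)$. In antiphase, however, the real test is not
sufficient. For $A<0$ and $V=(Ae^{-2x},0)$, the form (\ref{Q}) is positive on
real perturbations. The real Jacobian is therefore nonzero along the whole
negative $A$ axis, and the real branch continues regularly to small $B\ne0$.
Yet (d) shows that drives near this axis are transmitting once $A<-j^2$. The
direction that loses stability is imaginary.

\paragraph*{Generalization to $M$ components.}

We now let $U\in\C^M$ in (\ref{sys}), with arbitrary positive diagonal matrices
$S,D,K$. Positivity of $K$ means that the drive lies in the gap. The potential
$W$ is any real polynomial in ${\rm Re}\,U$ and ${\rm Im}\,U$ whose terms have
degree three or four, and $F=\nabla W$. We assume that
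$W(e^{i\theta\nu}U)=W(U)$ for some positive diagonal matrix $\nu$ and all
$\theta$. No sign condition on $W$ and no integrability are required.

The class includes the $M$-component Manakov system, with $S=D=K=\nu=1$ and
$W=\frac12|U|^4$. For $|g|>1$ its first integral $|V'|^2=|V|^2-|V|^4$ excludes
every state. For $0<|g|<1$ there is the state $(g/|g|)\,\sech(x+\eta)$ with
$\eta>0$. Its Hessian is bounded below by
$-\partial_x^2+1-6\,\sech^2(x+\eta)$. This operator has the solution
$-\partial_x\sech(x+\eta)$, which is positive on $x\ge0$, so the state is
stable. Theorem~\ref{th:dyn} thus confirms the unit sphere predicted in
Ref.~\cite{source}.

Two facts about the evolution are needed. The global bound in the first follows
the method of Carroll and Bu for the scalar equation \cite{CB}.

\begin{lemma}\label{lem:wp}
For $g\in H^2_{\rm loc}(\R)$ and $U_0\in H^1$ with $U_0(0)=g(0)$, Eq.~(\ref{sys})
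has a unique solution $U\in C(\R;H^1)$, which depends smoothly on the data. It
has a Neumann trace $p\in L^2_{\rm loc}$ and obeys (\ref{bal}).

On a bounded interval, $\sup\|U\|$ and $\|p\|_2$ are bounded in terms of the
interval and the $H^1$ norms of $U_0$ and $g$. If $U_{0,n}\rightharpoonup U_0$
in $H^1$ and $g_n\to g$ in $H^2_{\rm loc}$, then
$U_n(z)\rightharpoonup U(z)$ for each $z$, and $p_n\rightharpoonup p$ in
$L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Put $G=\chi(x)[g+x^2h/2]$, where $\chi$ is a cutoff equal to $1$ near $0$ and
$Dh=Kg-F(g)-iS\dot g$. Then $w=U-G$ solves
\[
iSw_z=(-D\partial_x^2+K)w-[F(G+w)-F(G)]+f.
\]
The choice of $h$ makes the source $f$ vanish at $x=0$, so
$f\in L^2_{\rm loc}(\R;H^2\cap H^1_0)$. The bracket is a polynomial map of
$H^1_0$ into itself. Duhamel's formula gives a local solution, smooth in the
data. The bracket also maps $H^2\cap H^1_0$ into itself, with norm at most
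$C(\|w\|)(1+\|w\|_{H^2})$. Hence for smooth $g$ and $w(0)\in H^2\cap H^1_0$ the
solution stays in $H^2$ as long as it exists.

For these regular solutions, integration by parts gives (\ref{bal}). For
$P=\frac12\int iSU\cdot U_x$ it gives
\[
\dot P=\tfrac12D^{-1}p\cdot p-\tfrac12Kg\cdot g+W(g)-\tfrac12iSg\cdot\dot g .
\]
From $\int|U|^4\le2\|U\|_2^3\|U_x\|_2$ we get
\begin{equation}\label{GN}
\|U_x\|_2^2\le C(E+N+N^3).
\end{equation}
Let $Y=\int_0^T|p|^2$ with $T\le1$, and let $\gamma=\sup|g|$. Denote by $c$
constants that depend on the data, and by $C$ those that depend only on the
medium. On $[0,T]$, (\ref{bal}) gives $N\le c+C\gamma\sqrt{TY}$ and
$E\le c+c\sqrt Y$. Also $|P|\le C(\max(E,0)+N+N^2)$ by (\ref{GN}). The identity
for $\dot P$ now yields
\[
Y\le c(1+\sqrt Y)+C\gamma^2TY .
\]
This bounds $Y$, and then $\|U\|$, when $C\gamma^2T\le\frac12$. Iteration in
either direction of $z$ gives the global bounds.

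General data are limits of regular ones. The trace is characterized by
\begin{align}\label{weak}
\iint iSU\cdot\zeta_z&+DU_x\cdot\zeta_x+(KU-F(U))\cdot\zeta\nonumber\\
&=-\int p\cdot\zeta(0,z)\,dz
\end{align}
for smooth compactly supported $\zeta$. It therefore converges weakly in
$L^2_{\rm loc}$, and (\ref{bal}), being linear in $p$, persists.

The $L^2$ Gronwall estimate for a difference gives uniqueness among all
solutions that are locally bounded in $H^1$. For weakly convergent data, the
bounds on $U_n$ in $H^1$ and on $\partial_zU_n$ in $H^{-1}$ give a subsequence
that converges weakly for each $z$ and locally uniformly. Uniqueness identifies
its limit, and (\ref{weak}) identifies the limit of $p_n$.
\end{proof}

The second fact is unique continuation from the boundary, a standard
consequence of Carleman estimates \cite{SS}. The version we need has a short
proof.

\begin{lemma}\label{lem:uc}
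Let $\|y(z)\|\le Ce^{\kappa|z|}$ and $|iSy_z+Dy_{xx}|\le C|y|$ for $x>0$,
$z\in\R$. If the Dirichlet and Neumann traces of $y$ vanish, then $y=0$.
\end{lemma}

\begin{proof}
Extend $y$ by zero to $x<0$ and multiply it by $\sech[(\kappa+1)z]$. The
differential inequality persists, and now $y,y_x\in L^2(\R^2)$.

Fix $x_0>2$ and let $\varphi=s(x-x_0)^2/2$ with $s>0$. For compactly supported
$f(x)$ and any $c\in\C$, expanding the square gives
$\|e^\varphi(f'-cf)\|_2^2\ge s\|e^\varphi f\|_2^2$, since $\varphi''=s$. Using
this with $c=\pm\sqrt\mu$ gives
\[
\|e^\varphi(f''-\mu f)\|_2\ge s\|e^\varphi f\|_2\qquad\text{for every }\mu .
\]
Let $\chi=1$ for $x\le x_0-1$ and $\chi=0$ for $x\ge x_0$. Apply the last
inequality to each component of the Fourier transform of $\chi y$ in $z$.
Plancherel's theorem gives, with norms over $\R^2$,
\[
s\|e^\varphi\chi y\|_2\le C\|e^\varphi\chi y\|_2+Ce^{s/2}(\|y\|_2+\|y_x\|_2).
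\]
Since $\varphi\ge2s$ for $x\le x_0-2$, letting $s\to\infty$ gives $y=0$ there.
As $x_0$ is arbitrary, $y=0$.
\end{proof}

\paragraph*{Energetic instability and supratransmission.}

We now prove Theorem~\ref{th:dyn}, starting with (b). The central claim is the
following.

\emph{If $g$ has no semistable state, then for all $U_0$, $\varepsilon$ and $R$
some signal in $C_c^\infty(0,\infty)$ of size $\varepsilon$ makes $N$ exceed
$R$.}

Suppose that $N\le R$ for all such signals. We construct a semistable state in
four steps.

\emph{1. A limit from which energy cannot be extracted cheaply.}
By (\ref{size}) and (\ref{GN}), all these solutions stay in one ball of $H^1$,
so $E\ge-C_0$ on them. Let $e(a)$ be the constant energy after the signal $a$
has ended. Choose $\lambda$ with $\lambda\varepsilon^2/4>E(U_0)+C_0+1$, and take
a minimizing sequence $a_n$ for
\[
e(a)+\lambda\|a\|_X^2
\]
among these signals. Comparison with $a=0$ shows that, for large $n$,
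\begin{equation}\label{room}
\|a_n\|_X<\varepsilon/2,\qquad e(a_n)<E(U_0)+\varepsilon/2 .
\end{equation}
Let $U_n$ be the corresponding solutions, and choose $z_n$ at least $n$ beyond
the support of $a_n$. Along a subsequence, Lemma~\ref{lem:wp} gives
$U_n(z_n+z)\rightharpoonup V(z)$ for every $z\in\R$. The limit solves
(\ref{sys}) with constant drive $g$ and is bounded in $H^1$ on all of $\R$.

Take a pulse $b\in C_c^\infty(-T,T)$, with $T$ arbitrary, and add
$\tau b(z-z_n)$ to $a_n$. For large $n$ the supports are disjoint, so the
squared norms add. During the pulse the energy changes by at most $C_b|\tau|$,
uniformly in $n$, by (\ref{bal}) and the bound on $p$. By (\ref{room}), the new
signal still has size $\varepsilon$ when $|\tau|$ is below a bound independent
of $n$.

Compare it with the minimizing sequence and let $n\to\infty$. The change of
energy is linear in the Neumann trace, which converges weakly. We obtain
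\begin{equation}\label{key}
E(V_\tau(T))-E(V)=-\tau\!\int p_\tau\cdot\dot b\,dz\ge-\lambda\tau^2\|b\|_X^2 .
\end{equation}
Here $V_\tau$ has drive $g+\tau b$ and trace $p_\tau$, and it equals $V$ for
$z\le-T$. The norm of $b$ is its $H^\ell(\R)$ norm. Only the boundary trace
enters this passage to the limit, so radiation or solitons escaping to
$x=\infty$ do not affect it.

\emph{2. The limit is a state.}
Divide (\ref{key}) by $|\tau|$ and let $\tau\to0$ from both sides. Then
$\int p_0\cdot\dot b=0$ for every $b$, so $p_0$ is constant. For any $s$, the
difference $V(z+s)-V(z)$ has zero Dirichlet and Neumann traces. Since $V$ is
bounded, Lemma~\ref{lem:uc} applies to this difference. Hence $V$ does not
depend on $z$.

\emph{3. Pulses reach a dense set of perturbations.}
Let $w_b$ solve $iSw_z=L_Vw$, with boundary value $b$ and with $w=0$ before the
pulse. Then $V_\tau(T)=V+\tau w_b(T)+O(\tau^2)$ in $H^1$, and
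$V_\tau(T)-V\in H^1_0$. Expanding (\ref{key}) gives
$Q_V(w_b(T))\ge-2\lambda\|b\|_X^2$.

Let $\Phi_z$ be the linearized flow with zero boundary value. It is a bounded
perturbation of the free flow on each of $H^{-1}$, $H^1_0$ and $H^2\cap H^1_0$.
It conserves $Q_V$ and $\omega(y,w)=\int iSy\cdot w$. The linear map
$\Lambda b=\Phi_{-T}w_b(T)$ does not depend on $T$, and
\begin{equation}\label{cost}
Q_V(\Lambda b)\ge-2\lambda\|b\|_X^2\quad\text{for all }b\in C_c^\infty(\R).
\end{equation}
Translating $b$ shows that the range of $\Lambda$ is invariant under $\Phi_z$.

Suppose this range is not dense in $H^1_0$. Then some nonzero $y_0\in H^{-1}$
satisfies $\omega(y_0,\Lambda b)=0$ for all $b$. By invariance we may replace
$y_0$ with a nonzero average $\int\eta(s)\Phi_sy_0\,ds$, where
$\eta\in C_c^\infty$. This average lies in the domain of every power of the
generator, hence in $H^2\cap H^1_0$. For $y(z)=\Phi_zy_0$, Green's formula gives
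\[
\frac{d}{dz}\,\omega(y,w_b)=Dy_x(0,z)\cdot b(z).
\]
Thus $\int Dy_x(0,z)\cdot b\,dz=\omega(y_0,\Lambda b)=0$ for all $b$, and the
Neumann trace of $y$ vanishes on $\R$. Since $y$ grows at most exponentially,
Lemma~\ref{lem:uc} gives $y=0$. This contradiction proves density.

\emph{4. The state is semistable.}
If it is not, density provides a pulse $b$ with $Q_V(\Lambda b)=-1$. Take $n$
translates $b_1,\dots,b_n$ of $b$ with disjoint supports. Let $\Gamma$ be the
real symmetric matrix of the form
\[
c\mapsto Q_V\Big(\sum c_l\Lambda b_l\Big),\qquad c\in\R^n .
\]
Its diagonal entries all equal $-1$, because $\Phi_z$ conserves $Q_V$. By
(\ref{cost}), its eigenvalues are at least $-2\lambda\|b\|_X^2$. At most $n_-$
of them are negative, where $n_-<\infty$ is the number of negative directions
of $Q_V$. Therefore
\[
-n={\rm tr}\,\Gamma\ge-2\lambda\,n_-\|b\|_X^2 ,
\]
which is false for large $n$. So $V$ is semistable, contrary to the hypothesis,
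and the claim is proved.

Apply the claim repeatedly, with size $2^{-n-1}\varepsilon$ and $R=n$ at stage
$n=1,2,\dots$. Start each stage after the previous signal has ended and its
target has been passed. The sum is a smooth signal of size $\varepsilon$ with
$\sup_zN=\infty$.

For each $R$, the signals that make $N$ exceed $R$ form an open subset of $X$,
by Lemma~\ref{lem:wp}. This set is dense, since the claim can be applied after
the end of any compactly supported signal. Baire's theorem completes the proof
of (b).

For (a), write $U=V+a\chi+w$ with $w\in H^1_0$ and a fixed cutoff $\chi$. While
$\|w\|$ is below a fixed small number, coercivity and (\ref{size}) give
\[
c\|w\|^2-C|a|\le E(U)-E(V)\le C\varepsilon .
\]
For small $\varepsilon$, continuity in $z$ then gives
$\|w\|\le C\sqrt\varepsilon$ for all $z\ge0$.

For the ramp, parametrize the path by $s\in[0,1]$ so that it is constant near
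both ends. Let $V$ be its point at $s=\min(\rho z,1)$, take the boundary value
of $V$ as the drive, and put $w=U-V$. Then $\|V_z\|\le C\rho$ and
$\|V_{zz}\|\le C\rho^2$. For
\[
m=E(V+w)-E(V)-\omega(V_z,w)+C_1\rho^2,
\]
Eq.~(\ref{sys}) gives
\begin{align*}
\dot m={}&-\omega(V_{zz},w)\\
&-\int[F(V+w)-F(V)-F'(V)w]\cdot V_z .
\end{align*}
For $C_1$ large and $w$ small, uniform coercivity makes $m$ comparable to
$\|w\|^2+\rho^2$. Hence $\dot m\le C\rho m$ for $z\le1/\rho$, and $\dot m=0$
afterwards. Gronwall's inequality and continuity give $\|w\|\le C\rho$ for all
$z\ge0$.

Finally, the decaying profiles form the stable manifold of the origin for the
stationary equation. It has real dimension $2M$, and its tangent vectors are
the decaying solutions of $L_Vw=0$. The Jacobian of $V\mapsto V(0)$ therefore
vanishes exactly when a nonzero such solution has $w(0)=0$. This is the case
for a state that is semistable but not stable. Sard's theorem proves (c).
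\hfill$\square$

\paragraph*{Comments and conclusion.}

The signal in Theorem~\ref{th:dyn}(b) cannot be dropped. For D3W with $B=0$ and
$A>j^2$, the field $(Ae^{-2x},0)$ is an exact solution of constant power under
a transmitting drive. The theorem shows that every bounded motion under such a
drive, stationary or not, is destroyed by arbitrarily weak signals. Both sides
of the threshold are tested with the same class of signals (\ref{size}), so the
criterion is sharp in that class.

Several questions are left open. We do not decide the drives lying exactly on
the threshold, nor the fate of the particular unmodulated solution started from
rest above it. The conclusion $\sup_zN=\infty$ gives no growth rate, and it
does not describe how the power divides into solitons.

The Jacobian test of Ref.~\cite{source} can now be given a precise status. Once
it is extended to complex profiles, its zero set contains every drive at which
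the sign of the Hessian leaves the outcome undecided. Elsewhere that sign
decides between blocking and transmission, for any number of components. For
second harmonic generation in phase, the relevant branch of the zero set is
the curve $B=B_*(A)$, which runs from the $B$ axis to $A=j^2\approx14.68$ and is
the limit of the monotone approximations $B_n$.

\end{document}
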